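# Cutting off bar recursion: an elementary proof of Powell's realizability theorem for dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Powell proved that a parametrised bar recursor realizes dependent choice along any decidable well-founded partial order on $\mathbb N$. His proof uses open induction on partial sequences, a form of Zorn's lemma. We give a proof in which one application of continuity cuts the recursion off at finite depth, after which ordinary induction suffices. The cut-off needs only that the conclusion has *some* realizer, and this holds because the choice principle is true. We recover the full theorem, including its provability in Powell's formal system.

## 1. Introduction

**Known results.** The main theorem of Powell [10, Theorem 5.3] unifies the soundness of three realizers of choice:

- the Berardi–Bezem–Coquand functional [1];
- the modified bar recursion of Berger and Oliva [4];
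- the product of selection functions of Escardó and Oliva [6].

These special cases were proved by dependent choice, bar induction, or Berger's update induction [2]. Later treatments of the sequential recursor in classical realizability [5, 8] have the same pattern: follow the recursive calls to a limit, and use continuity there.

For the general theorem, the only proof I know is Powell's. Here a limit of recursive calls need not be a total sequence. He therefore uses *backward induction*, an instance of Raoult's open induction [11]. He justifies it by Zorn's lemma or by a minimal-bad-sequence argument, and he proves a criterion for formulas to be open [10, Theorem 3.1, Propositions 3.2 and 3.4]. He then uses continuity to show that correctness of the recursor is open.

**The idea.** We apply continuity to the program instead of its argument. Consider the Berardi–Bezem–Coquand functional

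$$\Psi(u)=q\bigl(u\oplus\lambda n.\,\varepsilon_n(\lambda x.\,\Psi(u\cup\{n\mapsto x\}))\bigr),$$

where $u\oplus\alpha$ fills the gaps of the partial sequence $u$ from $\alpha$. The result $\Psi(\emptyset)$ depends continuously on the sequence $\varepsilon_0,\varepsilon_1,\dots$. So, given $z$, there is an $N$ such that the result is unchanged when every call at a position $n\ge N$ is answered by $z$. The altered recursion has depth at most $N$. If $z$ is a correct answer, ordinary induction shows that the result is correct.

**What is new.** We turn this idea into a short general lemma (Lemma 1), which has three consequences.

1. Powell's realizer can be verified without open induction, openness, or limits of recursive calls.
2. If the conclusion has any realizer at all, the verification needs no choice principle and no bar induction.
3. In general, the principle being realized suffices classically. It is also necessary (Section 5).

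Finite approximation of recursive programs is familiar from Scott's fixed-point induction, Plotkin's adequacy proof [9] and Berger's stratified approximations [3]. Our cut-off returns a total value in place of $\bot$, so it needs no domain theory. Using a binary sequence as a switch is a standard device in higher-type computability; compare [7]. Lemma 2 is Powell's auxiliary induction, which we reprove in condensed form. We use definitions from [10], but none of its results.

## 2. The statement

The setting is that of [10], with lighter notation. The base theory is extensional Heyting arithmetic in all finite types, $\mathsf{E\text{-}HA}^\omega$. The type $\tau$ is discrete, that is, coded in $\mathbb N$.

### Partial sequences and axioms

A *partial sequence* $u$ over a type $X$ has a decidable, possibly infinite domain $\operatorname{dom}u\subseteq\mathbb N$. We write $u\oplus v$ for the union of $u$ and $v$, with priority to $u$. We write $u\sqsubset_n v$ if $v$ extends $u$ and $n\in\operatorname{dom}v\setminus\operatorname{dom}u$, and $u\sqsubset v$ if this holds for some $n$.

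**Continuity** ($\mathsf{Cont}$). For $F:Y^{\mathbb N}\to\tau$ and $\beta_0:Y^{\mathbb N}$, there is an $N$ such that $F\beta=F\beta_0$ whenever $\beta$ and $\beta_0$ agree below $N$. We need only $Y=\mathbb N$.

**Backward recursion** ($\mathsf{BkR}$). This is a constant with arguments $\psi,u$, result type $\tau$, and defining equation

$$\mathsf{BkR}^\psi(u)=\psi_u(f^\psi_u),\qquad 
f^\psi_u(n,v)=\begin{cases}\mathsf{BkR}^\psi(u\oplus v)&\text{if }n\in\operatorname{dom}v\setminus\operatorname{dom}u,\\ 0&\text{otherwise.}\end{cases}$$

In particular,

$$f^\psi_u(n,v)=\mathsf{BkR}^\psi(v)\quad\text{whenever }u\sqsubset_n v.\tag{1}$$

**Backward induction** ($\mathsf{BkI}$). This is the schema

$$\forall u\,\bigl((\forall v\sqsupset u\ B(v))\to B(u)\bigr)\to\forall u\,B(u)$$

for *open* $B$, meaning that the counterexamples to $B$ are closed under unions of nonempty chains. We use it only in Section 4.

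### The choice principle

Fix a decidable, well-founded, strict partial order $\lhd$ on $\mathbb N$, and put ${\downarrow}n=\{k:k\lhd n\}$. A set $D$ is *closed* if ${\downarrow}k\subseteq D$ for all $k\in D$. By transitivity, each ${\downarrow}n$ is closed.

A *segment* $s$ consists of an index $|s|\in\mathbb N$ and a function on ${\downarrow}|s|$. As in [10], the segments over a type form a type. We write $u{\restriction}n$ for the segment of index $n$ obtained by restricting $u$ to ${\downarrow}n$.

Let $A(s,y)$ be a formula, where $s$ is a segment over $\rho$ and $y:\rho$. (Powell writes $A_{|s|}(s,y)$.) Put

$$\bar A(s):\equiv\forall k\lhd|s|\ A(s{\restriction}k,s(k)),\qquad 
C:\equiv\exists\gamma\,\forall n\ A(\gamma{\restriction}n,\gamma(n)).$$

Dependent choice along $\lhd$ is the schema

$$\lhd\text{-}\mathsf{DC}:\qquad \forall s\,\bigl(\bar A(s)\to\exists y\,A(s,y)\bigr)\to C.$$

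It is true in every model that contains all sequences, such as the Kleene–Kreisel functionals: by recursion along $\lhd$, choose $\gamma(n)$ to be a witness for $\gamma{\restriction}n$.

Let $R$ be a formula whose realizers have type $\tau$. The formula to be realized is

$$J_1:\qquad \forall s,r\,\bigl(\bar A(s)\to(\exists y\,A(s,y)\to R)\to\exists y\,A(r,y)\bigr)\to(C\to R)\to R.$$

The formula $J_2$ is the same with the last $R$ replaced by $C$. These are Powell's $\lhd\text{-}\mathsf{DC}_{\mathsf{seq}}^{J_i^*}$ for $i=1,2$.

### Realizability, unfolded

Let $\sigma$ be the type of modified realizers of $A$, and let $X=\rho\times\sigma$. On $X$, the subscripts $0,1$ denote projections, applied pointwise to sequences and segments. Put

$$W(r,x):\equiv x_1\ \mathrm{mr}\ A(r,x_0),\qquad Z(z):\equiv z\ \mathrm{mr}\ R.$$

Let $u$ be a partial sequence, total sequence or segment over $X$. Call $u$ *correct at* $k\in\operatorname{dom}u$ if

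$${\downarrow}k\subseteq\operatorname{dom}u\quad\text{and}\quad W(u_0{\restriction}k,\,u(k)).$$

Call $u$ *correct* if it is correct at every point of its domain. Correctness at $k$ is *local*: it depends only on the restriction of $u$ to ${\downarrow}k\cup\{k\}$.

Functionals $\varepsilon$ and $q$ realize the two premises of $J_i$ when the following hold.

- **(E)** If $s$ is a correct segment and $\forall x\,(W(s_0,x)\to Z(px))$, then $W(r,\varepsilon(s,r,p))$ for every $r$.
- **(Q)** If $\alpha:X^{\mathbb N}$ is correct, then $Z(q\alpha)$.

Given such $\varepsilon$ and $q$, a realizer of $J_1$ must return an element satisfying $Z$. A realizer of $J_2$ must return a correct total sequence.

### Powell's recursor

The parameters are a decidable relation $\prec_u$ on $\mathbb N$ and an index $m(n,u)$, both depending on a partial sequence $u$. Put

$$D(n,u)=\operatorname{dom}u\cup\{k:k\prec_u n\}.$$

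We assume the following throughout.

- **(i)** For each $u$ there is a well-founded relation $\prec'_u$ such that $k\prec'_u n$ whenever $k\prec_u n$, $k\lhd n$ or $k\lhd m(n,u)$.
- **(ii)** If $n\notin\operatorname{dom}u$, then $m(n,u)\notin D(n,u)$.
- **(iii)** If $\operatorname{dom}u$ is closed, then so are $D(n,u)$ and $D(n,u)\cup\{m(n,u)\}$.

Given $u$ and a $\tau$-valued function $f(n,v)$, define $\alpha=\alpha_{u,f}$ by

$$\alpha(n)=\begin{cases}u(n)&\text{if }n\in\operatorname{dom}u,\\ 
\varepsilon\bigl(\alpha{\restriction}m,\ \alpha_0{\restriction}n,\ \lambda x.\,f(m,v_x)\bigr)&\text{otherwise.}\end{cases}\tag{2}$$

Here $m=m(n,u)$, and $v_x$ is the partial sequence that equals $u$ on $\operatorname{dom}u$, equals $\alpha$ on the rest of $D(n,u)$, has value $x$ at $m$, and is undefined elsewhere. By (i), this is a recursion along $\prec'_u$. By (ii), $v_x$ is well defined and $u\sqsubset_m v_x$.

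Now set

$$\psi_u(f)=q(\alpha_{u,f}),\qquad \Psi=\mathsf{BkR}^\psi,\qquad 
\Phi\varepsilon q=\Psi(\emptyset),\qquad \tilde\Phi\varepsilon q=\alpha_{\emptyset,f^\psi_\emptyset}.$$

These are Powell's terms [10, Section 5 and Appendix]. By (1), $f^\psi_u(m,v_x)=\Psi(v_x)$, which gives his recursion equation for $\Psi$.

Let $\mathsf S$ be $\mathsf{E\text{-}HA}^\omega+\mathsf{Cont}+\mathsf{BkR}$, together with induction and recursion along the relations $\prec'_u$. Thus $\mathsf S$ is Powell's system **without** backward induction.

> **Theorem.** Assume (E) and (Q), where $W$ and $Z$ may be arbitrary formulas.
>
> **(a)** Provably in $\mathsf S$: if $\exists z\,Z(z)$, then $Z(\Phi\varepsilon q)$ holds and $\tilde\Phi\varepsilon q$ is correct.
>
> **(b)** $\exists z\,Z(z)$ follows from $\lhd\text{-}\mathsf{DC}$ by classical logic.
>
> **(c)** $\exists z\,Z(z)$ is also provable intuitionistically in $\mathsf S+\mathsf{BkI}$.

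By (a) and (b), $\Phi$ realizes $J_1$ and $\tilde\Phi$ realizes $J_2$. By (a) and (c), they do so provably in $\mathsf S+\mathsf{BkI}$. This is the full statement of [10, Theorem 5.3], together with its corollary for $J_2$.

## 3. The proof

The first lemma holds for any $\psi$, any predicate $Z$ on $\tau$, and any predicate $G$ on partial sequences. Call $f$ *sound at* $u$ if $Z(f(n,v))$ holds whenever $u\sqsubset_n v$ and $G(v)$.

**Lemma 1 (cut-off).** *Suppose that $Z(\psi_u f)$ holds whenever $G(u)$ holds and $f$ is sound at $u$. Suppose also that $Z(z)$ holds for some $z$. Then $G(w)$ implies $Z(\mathsf{BkR}^\psi(w))$.*

*Proof.* Fix $w$. For $\beta:\mathbb N\to\mathbb N$, put

$$\psi^\beta_u(f)=\psi_u\bigl(\lambda n,v.\ \text{if }\beta(n)=0\text{ then }f(n,v)\text{ else }z\bigr).$$

If $\beta$ is the zero sequence, then $\psi^\beta=\psi$ by extensionality. Apply $\mathsf{Cont}$ to $\beta\mapsto\mathsf{BkR}^{\psi^\beta}(w)$ at the zero sequence, obtaining $N$. Let $\beta$ be $0$ below $N$ and $1$ from $N$ on, and put $H=\mathsf{BkR}^{\psi^\beta}$. Then $H(w)=\mathsf{BkR}^\psi(w)$.

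It remains to prove $G(u)\to Z(H(u))$ for all $u$. We use induction on the number of *gaps* of $u$, meaning the $n<N$ outside $\operatorname{dom}u$. By the defining equation and (1), $H(u)=\psi_u(g)$ for a function $g$ such that, whenever $u\sqsubset_n v$,

$$g(n,v)=\begin{cases}H(v)&\text{if }n<N,\\ z&\text{if }n\ge N.\end{cases}$$

In the first case $v$ has fewer gaps than $u$, so $G(v)$ implies $Z(H(v))$. In the second case $Z(z)$ holds by assumption. Hence $g$ is sound at $u$, and $G(u)$ implies $Z(H(u))$. ∎

From now on, $G(u)$ means that $u$ is correct.

**Lemma 2.** *If $u$ is correct and $f$ is sound at $u$, then $\alpha=\alpha_{u,f}$ is correct. Hence $Z(\psi_u f)$, by* (Q).

*Proof.* By locality, $\alpha$ is correct at each point of $\operatorname{dom}u$. For the other points $n$ we use induction along $\prec'_u$. Write $D=D(n,u)$, $m=m(n,u)$ and $s=\alpha{\restriction}m$.

By (i) and the induction hypothesis, $\alpha$ is correct at each point of $D$. Since $u$ is correct, its domain is closed. By (iii), $D$ and $D\cup\{m\}$ are closed, so ${\downarrow}m\subseteq D$. Thus $s$ is correct.

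Each $v_x$ agrees with $\alpha$ on the closed set $D$. So $v_x$ is correct at each point of $D$, and $v_x{\restriction}m=s$. If $W(s_0,x)$, then $v_x$ is also correct at $m$, and soundness gives $Z(f(m,v_x))$. Now (E) and (2) give $W(\alpha_0{\restriction}n,\alpha(n))$. ∎

*Proof of (a).* By Lemmas 1 and 2, $Z(\Psi(w))$ holds for every correct $w$. Taking $w=\emptyset$ gives $Z(\Phi\varepsilon q)$. By (1) it also follows that $f^\psi_\emptyset$ is sound at $\emptyset$, so $\tilde\Phi\varepsilon q$ is correct by Lemma 2. Every case distinction above is decidable, and only axioms of $\mathsf S$ were used. ∎

*Proof of (b).* Every correct segment $s$ has an $x$ with $W(s_0,x)$. Indeed, if it had none, then (E) would apply vacuously to any $p$, and $\varepsilon(s,s_0,p)$ would be one. So $\lhd\text{-}\mathsf{DC}$, applied to the formula $W(s_0,x)$, gives a correct $\gamma:X^{\mathbb N}$. By (Q), $Z(q\gamma)$. ∎

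This completes the proof that Powell's terms are realizers.

## 4. Provability in Powell's system

Powell's system has $\mathsf{BkI}$ in place of a choice axiom. To obtain his formal statement we replace (b) by the following argument, which also avoids classical logic.

*Proof of (c).* Let

$$B(u):\equiv\bigl(u\text{ is correct}\to\exists z\,Z(z)\bigr).$$

This formula is admissible in $\mathsf{BkI}$. Its conclusion does not involve $u$, and by locality the union of a chain of correct partial sequences is correct.

Suppose that $u$ is correct and that $B(v)$ holds for all $v\sqsupset u$. Let $f$ be the constant function with value $\Phi\varepsilon q$. If $u\sqsubset_n v$ and $v$ is correct, then $B(v)$ gives $\exists z\,Z(z)$, so (a) gives $Z(f(n,v))$. Thus $f$ is sound at $u$. By Lemma 2, $\psi_u f$ witnesses $\exists z\,Z(z)$.

So $\mathsf{BkI}$ yields $B(\emptyset)$, and $\emptyset$ is correct. ∎

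## 5. Sharpness and comparison

The choice principle used in (b) cannot be weakened.

**Proposition.** *Over $\mathsf S$ with classical logic, $\lhd\text{-}\mathsf{DC}$ is equivalent to the schema "*(E) *and* (Q) *imply $Z(\Phi\varepsilon q)$", taken over all types and all formulas $W,Z$.*

*Proof.* One direction is (a) and (b). Conversely, suppose that an instance of $\lhd\text{-}\mathsf{DC}$ for a formula $A$ has a true premise and a false conclusion. Take $W(r,x):\equiv A(r,x_0)$ and $Z(z):\equiv 0=1$.

Every correct segment has a witness, so no $p$ satisfies the hypothesis of (E). No total sequence is correct, so the hypothesis of (Q) never holds either. Thus any $\varepsilon,q$ satisfy (E) and (Q), and the schema gives $0=1$. ∎

For example, when $\lhd$ is empty, $\lhd\text{-}\mathsf{DC}$ is countable choice. So countable choice is exactly what is needed, over classical $\mathsf S$, to verify the Berardi–Bezem–Coquand functional.

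Powell's proof and ours share the local check in Lemma 2. The table compares the remaining parts of the verification of $\Phi$.

| | Powell [10] | Section 3 |
|---|---|---|
| Main induction | Open induction on a non-well-founded order | Induction on a number $\le N$ |
| Its justification | Zorn's lemma or minimal bad sequences | Arithmetic |
| Condition on the invariant | Openness | None |
| Continuity | Of $\Psi$, at every partial sequence | Of one functional on $\mathbb N^{\mathbb N}$, at one point |
| Choice | Through backward induction on a formula about $\Psi$ | One instance of the principle being realized, not mentioning $\Psi$ |

The saving is that Section 3 needs none of the theory of open induction. If $\mathsf{BkI}$ is instead granted as an axiom, the gain is a more restricted use of it: Section 4 applies it only to a formula that does not mention the recursor. Finally, $\mathsf{BkR}$ is an axiom here, as it is in Powell's theorem. Its existence in a particular model is a separate question, which we do not treat.

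## References

1. S. Berardi, M. Bezem and T. Coquand, On the computational content of the axiom of choice, *J. Symbolic Logic* 63 (1998), 600–622.
2. U. Berger, A computational interpretation of open induction, *Proc. LICS 2004*, 326–334.
3. U. Berger, Strong normalisation for applied lambda calculi, *Logical Methods in Computer Science* 1(2:3) (2005).
4. U. Berger and P. Oliva, Modified bar recursion and classical dependent choice, *Logic Colloquium '01*, Lecture Notes in Logic 20 (2005), 89–107.
5. V. Blot, Typed realizability for first-order classical analysis, arXiv:1512.05313.
6. M. Escardó and P. Oliva, Bar recursion and products of selection functions, *J. Symbolic Logic* 80 (2015); arXiv:1407.7046.
7. T. Grilliot, On effectively discontinuous type-2 objects, *J. Symbolic Logic* 36 (1971), 245–248.
8. J.-L. Krivine, Bar recursion in classical realisability: dependent choice and continuum hypothesis, arXiv:1502.00112.
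9. G. Plotkin, LCF considered as a programming language, *Theoretical Computer Science* 5 (1977), 223–255.
10. T. Powell, Parametrised bar recursion: a unifying framework for realizability interpretations of classical dependent choice, arXiv:1411.0457; *J. Logic and Computation* 29(4) (2019). Numbering follows the arXiv version.
11. J.-C. Raoult, Proving open properties by induction, *Information Processing Letters* 29 (1988), 19–23.
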